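\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\cas}{cas}

\begin{document}

\title[The error term in $n$-level densities]{The error term in orthogonal and symplectic $n$-level densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Generalised Riemann Hypothesis (GRH) and the Ratios Conjectures, Mason and Snaith gave formulae, with all lower order terms and an error $O(X^{1/2+\eps})$, for the $n$-level densities of quadratic Dirichlet $L$-functions and of quadratic twists of an elliptic curve. We assume GRH only. We prove both formulae for every $n$, with a power saving, for test functions of total Fourier support less than $2$ and less than $1$ respectively. We then show that the predicted error term is false in general. For Dirichlet $L$-functions, every $n\ge3$ and every support greater than $2$, there is a test function for which the error is not $O(X^\theta)$ for any $\theta<3/4$.
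\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The conjectures of Katz and Sarnak \cite{KS} describe the limiting statistics of low-lying zeros in a family of $L$-functions. Mason and Snaith \cite[Theorems 5.10, 5.11, 6.5 and 6.6]{MS} obtained much finer formulae for two families indexed by fundamental discriminants $0<d\le X$. One is the symplectic family $L(s,\chi_d)$, and the other is the orthogonal family of even twists $L_E(s,\chi_d)$. Their main terms have size $X$, contain all the arithmetic corrections, and come with an error $O(X^{1/2+\eps})$. The derivation assumes GRH and the Ratios Conjectures of Conrey, Farmer and Zirnbauer \cite{CFZ}. Two questions arise. Can the formulae be proved without the Ratios Conjectures? And is the error term correct?

We answer the first question for restricted support in Section \ref{sec:restricted}. Suppose that the Fourier transform of the test function is supported in $|\xi_1|+\dots+|\xi_n|\le\sigma$. Theorem \ref{thm:A} proves the formulae under GRH, for all $n$, with error
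\[
O\bigl(X^{(5+3\sigma)/11+\eps}\bigr)\ \ (\text{symplectic},\ \sigma<2),\qquad
O\bigl(X^{(5+6\sigma)/11+\eps}\bigr)\ \ (\text{orthogonal},\ \sigma<1).
\]
For a fixed test function that is not rescaled with $X$, and is holomorphic and rapidly decreasing in a wide enough strip, the error is $O(X^{5/11+\eps})$.

One would most like to have the error $O(X^{1/2+\eps})$ for rescaled test functions of arbitrary support. This is the second question, and in Section \ref{sec:failure} we show that the answer is no. By Theorem \ref{thm:B}, no exponent below $3/4$ is admissible in the symplectic family when $n\ge3$ and $\sigma>2$. We do not decide whether the formulae hold with an error $o(X)$ for arbitrary support. That statement contains the Katz--Sarnak density conjecture for these families.

\subsection{Background}

The leading term of the symplectic density was found by \"Ozl\"uk and Snyder \cite{OS} for $n=1$ and $\sigma<2$, by Rubinstein \cite{Ru} for all $n$ and $\sigma<1$, and by Gao \cite{Ga} for all $n$ and $\sigma<2$. Entin, Roditty-Gershon and Rudnick \cite{ERR} identified Gao's answer with the random matrix one. The results with $\sigma<2$ use GRH, as do those in the next paragraph.

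To our knowledge the lower order terms for these families had been verified only for $n=1$. After work of Miller \cite{Mi} and of Fiorilli, Parks and S\"odergren \cite{FPS1,FPS2}, \v Cech \cite{Ce1} obtained the error $O(X^{1/2+\sigma/4+\eps})$ for a smoothly weighted family of primitive real characters. Huynh, Miller and Morrison \cite{HMM} obtained $O(X^{(1+\sigma)/2+\eps})$ for the orthogonal family; see also \cite{GZ}. The exponents in Theorem \ref{thm:A} are smaller than both. Our proof follows the use of multiple Dirichlet series and Bochner's theorem in \cite{DGH,Ce1,Ce2}. For products of $L$-functions with no denominator, the analogous main terms were found by Conrey and Rodgers \cite{CR} and by \v Cech \cite{Ce2}.

The exponent $3/4$ is familiar from the third moment of $L(\frac12,\chi_d)$, where a term of that size was predicted by Diaconu, Goldfeld and Hoffstein \cite{DGH} and established by Diaconu and Whitehead \cite{DW}. Mason and Snaith \cite[Section 5.2]{MS} cite this phenomenon as a reason for caution about their error term. It does not transfer directly to zeros, since the method for moments continues each $L$-function across the critical line, where $L'/L$ has poles. We keep one ingredient of that method, the reflection given by Poisson summation in $d$, for which we use Soundararajan's Gauss sums \cite{So}. The unpredicted terms found earlier in one-level densities, such as that of Fiorilli and Miller \cite{FM}, lie within the square-root error.

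\section{The Predicted $n$-level Densities}

By GRH we mean the Riemann Hypothesis for $\zeta(s)$ and all quadratic Dirichlet $L$-functions. In statements about an elliptic curve $E$ we also include all quadratic twists of $L_E(s)$, and $L(s,\mathrm{Sym}^2E)$. \emph{GRH is assumed throughout.} We use its standard consequences for $L^{\pm1}$, $L'/L$ and sums over primes \cite[Chapter 5]{IK}. A tilde denotes the Mellin transform $\widetilde W(w)=\int_0^\infty W(x)x^{w-1}dx$, and $e(x)=e^{2\pi ix}$.

\subsection{Ratios of $L$-functions}

We treat the two families together, writing $g$ for the degree. In both, $d>1$ is a fundamental discriminant.
\begin{itemize}
\item For $g=1$, let $L_d(s)=L(s,\chi_d)$ and $G(z)=\pi^z\,\Gamma(\frac14-\frac z2)/\Gamma(\frac14+\frac z2)$.
\item For $g=2$, let $E/\mathbb Q$ have prime conductor $M$ and root number $\omega_E$, and require $\chi_d(M)=\omega_E$. Let $L_d(s)=L_E(s,\chi_d)$ and $G(z)=(4\pi^2/M)^z\,\Gamma(1-z)/\Gamma(1+z)$.
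\end{itemize}
Then $L_d(\frac12+z)=d^{-gz}G(z)L_d(\frac12-z)$. The Euler factor of $L_d(s)$ at $p$ depends only on $\chi=\chi_d(p)\in\{0,\pm1\}$, and we call it $L_p(s,\chi)$. The average over the family of a function $h$ of $\chi$ is
\[
\E_p h=\frac{p}{p+1}\cdot\frac{h(1)+h(-1)}2+\frac{h(0)}{p+1},
\]
except that $\E_Mh=h(\omega_E)$ when $g=2$, as the definition of the family requires (see \cite{HKS}). For $\alpha,\beta\in\mathbb C^n$ with positive real parts put
\begin{equation}\label{eq:R}
R(\alpha;\beta)=\prod_p\E_p\prod_{j=1}^n\frac{L_p(\frac12+\alpha_j,\chi)}{L_p(\frac12+\beta_j,\chi)}.
\end{equation}
For $D\subseteq[n]=\{1,\dots,n\}$, let $R_D$ be the continuation of $R$ with $\alpha_j$ replaced by $-\alpha_j$ for $j\in D$. The Ratios Conjecture predicts that $\prod_jL_d(\frac12+\alpha_j)/L_d(\frac12+\beta_j)$ agrees on average with
\begin{equation}\label{eq:RC}
\sum_{D}R_D(\alpha;\beta)\prod_{j\in D}d^{-g\alpha_j}G(\alpha_j).
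\end{equation}

\subsection{Differentiating Ratios}

Write $z(D)=\sum_{j\in D}z_j$ and $G_D(z)=\prod_{j\in D}G(z_j)$, and define
\[
r_D(z)=\frac{\partial^nR_D}{\partial\alpha_1\cdots\partial\alpha_n}\bigg|_{\alpha=\beta=z},\qquad
J_d^*(z)=\sum_Dd^{-gz(D)}G_D(z)r_D(z).
\]

\begin{lemma}\label{lem:r}
Let $c_j=\Re z_j>0$, with $c_j<\frac12$ for $j\in D$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $c_j<\frac14$ for all $j\in D$;
\item[(b)] $g|D|\le2$, and all the $c_j$ are less than $\frac38$ and within $\frac1{100}$ of each other;
\item[(c)] $g=1$, and $c_i+c_j<\frac12$ for distinct $i,j\in D$.
\end{enumerate}
Then $r_D$ is holomorphic, apart from poles at $z_i=z_j$ with $i\in D$ and $j\notin D$. It has polynomial growth on vertical lines with distinct $c_j$.
\end{lemma}

\begin{proof}
We may ignore $p=M$. The ratio of Euler factors in $R_D$ has the form $\prod_y(1-\chi y)/\prod_x(1-\chi x)$, with $gn$ variables $x$ and $gn$ variables $y$. The $g|D|$ variables $x$ attached to $D$ have size $p^{-1/2+c_j}$, and we call them large. The rest have size $p^{-1/2-c_j}$. Let $N$ be the part of even degree of $\prod(1+x)\prod(1-y)$. The factor of $R_D$ at $p$, multiplied by $\prod(1-x^2)$, is
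\begin{equation}\label{eq:local}
\frac{N+p^{-1}\prod(1-x^2)}{1+p^{-1}}=N+O(p^{-1-\eps}).
\end{equation}
Let $N'=N\prod(1-xx')\prod(1-yy')/\prod(1-xy)$, the products being over unordered pairs of distinct variables. Then $N'$ has no terms of degree two.

In cases (a) and (c), and in case (b) with $g|D|\le1$, every product of two distinct variables is $O(p^{-1/2-\eps})$. Hence $N'=1+O(p^{-1-\eps})$. In case (b) with two large variables, their product $u=p^{-1+\alpha_i+\alpha_j}$ is $O(p^{-1/4-\eps})$, where $i=j$ if $g=2$. All other pairs are $O(p^{-0.99})$. Thus $N'=(1-u^2)(1+O(p^{-1-\eps}))$, and $\prod_p(1-u^2)=1/\zeta(2-2\alpha_i-2\alpha_j)$.

The factors that we removed multiply to a quotient of values of $\zeta$ and, if $g=2$, of $L(s,\mathrm{Sym}^2E)$. Every argument in a denominator has real part greater than $\frac12$. The only poles of the numerator come from $\zeta(1-\alpha_i+\alpha_j)$ with $i\in D$ and $j\notin D$. The lemma follows from GRH and Cauchy's formula.
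\end{proof}

For $j\in D$, the function $R_D$ contains the factor $1/\zeta(1-\alpha_j+\beta_j)$, which vanishes at $\alpha_j=\beta_j$. Therefore $J_d^*$ is the derivative of \eqref{eq:RC} in $\alpha_1,\dots,\alpha_n$ at $\alpha=\beta=z$. Its sum over $d\le X$ is the quantity called $J_{DL}^*$ or $J_E^*$ in \cite{MS}. Since \eqref{eq:RC} is symmetric in the $\alpha_j$, its simple poles at $\alpha_i=\alpha_j$ cancel, so $J_d^*$ has no pole at $z_i=z_j$.

\subsection{Integral Formula}

Let $f(t_1,\dots,t_n)$ be even in each variable, and holomorphic and rapidly decreasing in a strip about $\mathbb R^n$. Put $N_d(f)=\sum f(\gamma_1,\dots,\gamma_n)$, where each $\frac12+i\gamma_j$ runs over all the nontrivial zeros of $L_d$. With $\ell_d(z)=g\log d-\frac{G'}G(z)$, Cauchy's theorem and the functional equation give
\begin{equation}\label{eq:N}
N_d(f)=\sum_{I\subseteq[n]}\frac{2^{|I|}}{(2\pi i)^n}\int f(iz)\prod_{j\in I}\frac{L_d'}{L_d}(\tfrac12+z_j)\prod_{j\notin I}\ell_d(z_j)\,dz.
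\end{equation}
The integral is over lines $\Re z_j=c_j$, with the $c_j$ small, positive and distinct. Let $N_d^*(f)$ be the same expression with the product over $I$ replaced by $J_d^*((z_j)_{j\in I})$.

Let $\cT_n(\sigma)$ be the space of functions $\phi$, even in each variable, such that $\widehat\phi$ is smooth and supported in $\sum|\xi_j|\le\sigma$. We study
\begin{equation}\label{eq:E}
E_n(X;\phi)=\sum_{d\le X}\bigl(N_d(f)-N_d^*(f)\bigr),\qquad f(t)=\phi\Bigl(\frac{g\log X}{2\pi}\,t\Bigr).
\end{equation}
Up to a constant factor, this is the error in \cite[Theorems 5.10 and 6.5]{MS} for the unrestricted sum over zeros.

Theorems 5.11 and 6.6 of \cite{MS} concern zeros with distinct indices. Their proofs show that the predicted terms obey the same inclusion--exclusion as the sums over zeros. The errors in either form are thus fixed linear combinations of those in the other, taken at the restrictions of $\phi$ to diagonals. These restrictions lie in $\cT_k(\sigma)$ with $k\le n$.

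\section{$n$-level Densities with Restricted Support}\label{sec:restricted}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:A}
Assume GRH. Let $g\in\{1,2\}$, $n\ge1$, $g\sigma<2$ and $\phi\in\cT_n(\sigma)$. Then
\[
E_n(X;\phi)\ll X^{(5+3g\sigma)/11+\eps}.
\]
If the condition $d\le X$ is replaced by a weight $W(d/X)$ with $W\in C_c^\infty(0,\infty)$, the bound is $X^{1/4+3g\sigma/8+\eps}$. If instead $f$ in \eqref{eq:E} is independent of $X$, and is holomorphic and rapidly decreasing for $|\Im t_j|\le\frac38$, the bound is $X^{5/11+\eps}$. The same bounds hold for sums over zeros with distinct indices.
\end{theorem}

\subsection{Ratios Theorem}

Section \ref{sec:failure} needs a little extra generality. When $g=1$ we also allow the family of negative fundamental discriminants. There $G=G_+$ is replaced by $G_-(z)=\pi^z\,\Gamma(\frac34-\frac z2)/\Gamma(\frac34+\frac z2)$.

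We also allow a weight $s(d)^\nu$, where $\nu\in\{0,1,2\}$ and $s(d)=|d|/\varphi(|d|)$. We have $s(d)=\prod_ps_p(\chi_d(p))$, with $s_p(\pm1)=1$ and $s_p(0)=p/(p-1)$. Define $R^{(\nu)}_D$ and $r_D^{(\nu)}$ by inserting $s_p^\nu$ after $\E_p$ in \eqref{eq:R}. This changes each factor by $O(p^{-2})$, so Lemma \ref{lem:r} still applies. Let $\delta$ be the density of the set of $|d|$ in the family, so that $\delta=3/\pi^2$ when $g=1$. For $n\ge0$ put
\[
Z(w;\alpha,\beta)=\sum_d\frac{s(d)^\nu}{|d|^w}\prod_{j=1}^n\frac{L_d(\frac12+\alpha_j)}{L_d(\frac12+\beta_j)}.
\]

\begin{theorem}\label{thm:Z}
Let the real parts of the shifts $\alpha_j,\beta_j$ lie in a compact subset of $[c,\frac12)$, where $c>0$. Then $Z$ continues meromorphically to $\Re w>\max(\frac14,1-2c)$. Its only polar hyperplanes are $w=1$ and, when $g=1$, $w=1-\alpha_j$. They are simple, with residues $\delta R^{(\nu)}_\emptyset$ and $\delta G(\alpha_j)R^{(\nu)}_{\{j\}}$ respectively. Away from them, for $\Re w\le1$,
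\[
Z\ll(1+|w|)^{(1-\Re w)/2+\eps}(1+|\alpha|+|\beta|)^\eps.
\]
\end{theorem}

\begin{proof}
In the proof we allow the shifts to have real parts in $(0,4)$, and $c$ denotes the smallest of these. The term $d=1$ may be included without harm.

\emph{Reduction.} Write the coefficient of $|d|^{-w}$ as $\prod_pF_p(\chi_d(p))$. When $g=2$, the indicator of $\chi=\omega_E$ is included in $F_M$. Then $F_p(\chi)=A_p+B_p\chi+C_p(1-\chi^2)$, where $A_p=1+O(p^{-1-2c})$, $C_p\ll p^{-1}$ and
\[
B_p=\lambda(p)\sum_j\bigl(p^{-1/2-\alpha_j}-p^{-1/2-\beta_j}\bigr)+O(p^{-3/2-3c}).
\]
Here $\lambda(p)$ is $1$ if $g=1$, and is the normalised coefficient of $L_E$ if $g=2$.

Write $d=ab$, where $|a|\in\{1,4,8\}$ and $b>0$ is odd and squarefree. Given $a$, both $\chi_d(2)$ and the condition that $d$ be fundamental depend only on $b$ modulo $8$. So $Z$ is a finite combination, with bounded holomorphic coefficients, of series
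\[
Z'=\sum_b\frac{\mu^2(2b)\omega(b)}{b^w}\prod_{p>2}F_p\Bigl(\leg{ab}p\Bigr),
\]
with $\omega$ a character modulo $8$. For $c>3$ we expand the product. Let $m$ be the product of the primes at which $B_p$ is chosen, and $h$ the product of those at which $C_p$ is chosen. With $\vartheta_m=\omega\cdot\leg{\cdot}m$ we have
\[
\sum_{h\mid b}\frac{\mu^2(b)\vartheta_m(b)}{b^w}=\frac{\vartheta_m(h)}{h^w}\frac{L(w,\vartheta_m)}{\zeta(2w)}\prod_{p\mid 2mh}(1-p^{-2w})^{-1}\sum_{h'\mid h}\frac{\mu(h')\vartheta_m(h')}{h'^w}.
\]
Hence
\begin{equation}\label{eq:Zsum}
\zeta(2w)Z'=\sum_h\sum_{h'\mid h}\kappa_{h,h'}\,Y_{h,h'}(w,2w).
\end{equation}
The coefficients $\kappa_{h,h'}$ are holomorphic and $O(h^{-5/4+\eps})$ for $\Re w>\frac14$, and
\[
Y_{h,h'}(w,v)=\sum_{(m,2h)=1}\mu^2(m)\leg{ahh'}mL(w,\vartheta_m)\prod_{p\mid m}\frac{B_p}{1-p^{-v}}\prod_{p\nmid2mh}A_p.
\]
We treat $v$ as an independent variable with $\Re v>\frac12$. This allows $w$ to cross the line $\Re w=0$.

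\emph{Continuation.} Consider $Y=Y_{h,h'}$ on the three tubes
\begin{enumerate}
\item[(i)] $-\eps<\Re w<1+\eps$ and $c>3$;
\item[(ii)] $1+\eps/2<\Re w<1+\eps$ and $c>\eps$;
\item[(iii)] $-\eps<\Re w<-\eps/2$ and $c>\frac12+2\eps$.
\end{enumerate}
Their union is connected. On (i) the series converges absolutely by the convexity bound, apart from a pole at $w=1$.

On (ii) we expand $L(w,\vartheta_m)$ as a Dirichlet series. On (iii) we first use the functional equation
\[
L(w,\vartheta_m)=m^{1/2-w}\,\Xi(w,m)\,L(1-w,\vartheta_m)
\]
and then expand. Here $\Xi\ll(1+|w|)^{1/2+\eps}$ depends on $m$ only modulo $8$, so it is a combination of the symbols $\leg{\pm1}m$ and $\leg{\pm2}m$. In both cases the sum over $m$ becomes
\[
\prod_{p\nmid2h}\Bigl(A_p+\leg kp\frac{B_p\,p^u}{1-p^{-v}}\Bigr)
\]
for some integer $k\ne0$, with $u=0$ on (ii) and $u=\frac12-w$ on (iii). Since $c-\Re u>\eps$ and $\Re v>\frac12$, this product is a holomorphic function of size $|hk|^{o(1)}$ times
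\[
\prod_jL(\tfrac12+\alpha_j-u)/L(\tfrac12+\beta_j-u).
\]
Here $L$ is the twist of $\zeta$ or $L_E$ by the character of $\mathbb Q(\sqrt k)$. By GRH the remaining sum converges absolutely. Poles occur only when $g=1$ and $k$ is a square, and they lie at $\alpha_j-u=\frac12$.

Fix a point $(w^0,\alpha^0,\beta^0)$ and put $U=2+|w^0|$. Multiply $Y$ by
\[
U^{(w-1)/2}e^{(w-w^0)^2}\frac{w-1}{w+2}\prod_je^{(\alpha_j-\alpha_j^0)^2+(\beta_j-\beta_j^0)^2}
\]
and, if $g=1$, also by
\[
\prod_j\frac{(\alpha_j-\frac12)(\alpha_j+w-1)}{(\alpha_j+2)(\alpha_j+w+2)}.
\]
On the three tubes the result is holomorphic and bounded by a constant times $(hU(1+|\alpha^0|+|\beta^0|))^{O(\eps)}$.

Bochner's theorem \cite{Bo} states that a holomorphic function $H$ on a connected open tube extends holomorphically to the convex hull. The extension takes no new value $t$, because $1/(H-t)$ would also extend. So the bound persists. As $\eps\to0$, the hulls cover every point with $0<\Re w\le1$ and $\Re w+2c>1$. We evaluate at $(w^0,\alpha^0,\beta^0)$, set $v=2w$ in \eqref{eq:Zsum}, and divide by $\zeta(2w)$. This gives the continuation and the bound.

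\emph{Residues.} As $d$ runs through the family, the values $\chi_d(p)$ at finitely many primes are asymptotically independent with laws $\E_p$. So for $c>3$ the coefficients of $Z$ have mean $R_\emptyset^{(\nu)}$ over the family. This gives the residue at $w=1$ for $c>3$, and hence in general.

Now let $g=1$. Fix all the shifts but $\alpha_1$, and keep $(\Re w,\Re\alpha_1)$ close to $(1,0)$. The series converges absolutely when $\Re w>1$ and $\Re(w+\alpha_1)>1$. There it satisfies
\[
Z(w;\alpha_1)=G(\alpha_1)Z(w+\alpha_1;-\alpha_1).
\]
We have continued $(w-1)(w+\alpha_1-1)Z$ to the region $\Re\alpha_1>0$, $\Re(w+2\alpha_1)>1$. The identity continues it to $\Re\alpha_1<0$, $\Re(w-\alpha_1)>1$. By Bochner's theorem it is holomorphic on a full tube about $(1,0)$. On this tube the identity carries the residue at $w=1$ to the stated residue at $w=1-\alpha_1$. The general case follows by analytic continuation.
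\end{proof}

Let $\frac14\le c\le\frac38$, and let the $\Re z_j$ be distinct and within $\eps$ of $c$. Suppose that $\widetilde W$ is holomorphic for $\Re w>0$ and decays rapidly on vertical lines. Mellin inversion, Theorem \ref{thm:Z} and Cauchy's formula in $\alpha$ give
\begin{multline}\label{eq:logder}
\sum_dW(|d|)s(d)^\nu\prod_j\frac{L_d'}{L_d}(\tfrac12+z_j)=\delta\sum_{g|D|\le1}\widetilde W(1-z(D))G_D(z)r_D^{(\nu)}(z)\\
+O\Bigl((1+|z|)^\eps\int_{(1-2c+3\eps)}|\widetilde W(w)|\,|w|^{c}\,|dw|\Bigr).
\end{multline}

\subsection{$n$-level Density of Zeros}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\|f\|_c$ be the supremum of $(1+|z|)^A|f(iz)|$ over $|\Re z_j|\le c$, for a large fixed $A$. For $f$ as in \eqref{eq:E} we have $\|f\|_c\ll X^{g\sigma c}$.

Let $1\le U\le X$. Choose a smooth $W$ that is $1$ on $(0,X]$, vanishes beyond $X+X/U$, and satisfies $W^{(k)}\ll(U/X)^k$. On vertical lines in $\Re w>0$,
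\[
\widetilde W(w)\ll_AX^{\Re w}|w|^{-1}(1+|w|/U)^{-A}.
\]
The powers of $\log d$ coming from $\ell_d$ can be absorbed in $W$ at a cost of $X^\eps$.

Fix $I$ in \eqref{eq:N}, and sum over $d$ with weight $W$. Translate all the contours together until they lie just to the left of $\frac38$. We do the same in the terms of $N_d^*$ with $g|D|\le2$, using Lemma \ref{lem:r}(b). Up to a polynomial in $|z|$, the error in \eqref{eq:logder} is $O(X^{1/4+\eps}U^{3/8})$.

If $g|D|\le1$, the case $n=0$ of Theorem \ref{thm:Z} shows that $\sum_dW(d)d^{-gz(D)}$ equals $\delta\widetilde W(1-z(D))$, with the same error. These terms of $N_d^*$ therefore cancel the main terms of \eqref{eq:logder}. If $g|D|=2$, then $\sum_d|W(d)d^{-gz(D)}|\ll X^{1/4+\eps}$ trivially. If $g|D|\ge3$, the same trivial bound holds on contours just to the left of $\frac14$, which Lemma \ref{lem:r}(a) allows. Hence
\[
\sum_dW(d)\bigl(N_d(f)-N_d^*(f)\bigr)\ll X^{1/4+\eps}U^{3/8}\|f\|_{3/8}.
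\]
For a fixed smooth weight this argument applies with $U=1$, and gives the second assertion.

Taking the contours close to the imaginary axis shows that $N_d(f)$ and $N_d^*(f)$ are $O(d^\eps\|f\|_\eps)$. The terms with $d>X$ thus contribute $O(X^{1+\eps}/U)$. Choose $U=X^{3(2-g\sigma)/11}$, with $\sigma=0$ when $f$ is fixed. The statement for distinct indices follows from the remarks after \eqref{eq:E}.
\end{proof}

\section{Failure of the Square-Root Error Term}\label{sec:failure}

From now on $g=1$. We prove the following.

\begin{theorem}\label{thm:B}
Assume GRH, and let $n\ge3$ and $\sigma>2$. There is a $\phi\in\cT_n(\sigma)$ such that
\[
\limsup_{X\to\infty}X^{-\theta}|E_n(X;\phi)|=\infty\qquad\text{for every }\theta<\tfrac34.
\]
In fact this holds for all $\phi$ outside a meagre subset of $\cT_n(\sigma)$.
\end{theorem}

It follows that, for $\theta<\frac34$, the formula for distinct indices cannot hold with error $O(X^\theta)$ for all $n\le3$ and all rescaled test functions.

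Here is the idea. Poisson summation turns a sum over three primes of size $P$ and discriminants of size about $P^2$ into a sum over discriminants $k$ of size about $P$. A main term on the second side corresponds to a term of size about $P^{3/2}=(P^2)^{3/4}$ on the first. We construct a sum over primes that is close to an explicit function of $k$ for most $k$. A product of three such sums then has a main term, although the $3$-level formula predicts none. The closeness comes from the $2$-level formula, which has to be used twice because $k$ takes both signs.

\subsection{Reduction to Two and Three Levels}

Say that $\mathbf H_n(\sigma,\theta)$ holds if, for some $r$,
\[
E_n(X;\phi)\ll X^\theta\|\widehat\phi\|_{C^r}\qquad\text{uniformly for }X\ge2,\ \phi\in\cT_n(\sigma).
\]
We may always suppose that $\theta>\frac12$.

\begin{proposition}\label{prop:main}
Let $\sigma_2>2$, $\theta_2<1$, $\sigma_3>\frac32$ and $\theta_3<\frac34$. Then $\mathbf H_2(\sigma_2,\theta_2)$ and $\mathbf H_3(\sigma_3,\theta_3)$ cannot both hold.
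\end{proposition}

Thus if the $2$-level formula holds with any power saving just beyond support $2$, the $3$-level error is already large just beyond support $\frac32$.

The function $\ell_d$ is even, and has residue $-1$ at $z=-\frac12-2l$ for $l\ge0$. So for $h\in C_c^\infty(1,\infty)$,
\begin{equation}\label{eq:ell}
\frac1{2\pi i}\int\ell_d(z)\int h(y)(y^z+y^{-z})\frac{dy}y\,dz=-2\sum_{l\ge0}\widetilde h(-\tfrac12-2l).
\end{equation}

\begin{lemma}\label{lem:descent}
If $\theta>\frac12$, then $\mathbf H_{n+1}(\sigma,\theta)$ implies $\mathbf H_n(\sigma',\theta')$ for all $\sigma'<\sigma$ and $\theta'>\theta$.
\end{lemma}

\begin{proof}
Take a nonzero $h\ge0$ in $C_c^\infty(1,2)$. Put $f_0(t)=\int h(y)(y^{it}+y^{-it})\,dy/y$, and let $c_h\ne0$ be the value of \eqref{eq:ell}. There is no prime power in the support of $h$, so $N_d(f\otimes f_0)=c_hN_d(f)$.

In $N_d^*(f\otimes f_0)$ take $c_1,\dots,c_n<\eps<c_{n+1}$. The terms with $n+1\notin I$ give $c_hN_d^*(f)$. If $n+1\in I\setminus D$, then $r_D$ is holomorphic for $\Re z_{n+1}>\eps$. It is the derivative of a Dirichlet series in $\alpha_{n+1}$, so it decays like $2^{-\Re z_{n+1}}$. Moving $c_{n+1}$ to infinity shows that these terms vanish. If $n+1\in D$, Lemma \ref{lem:r}(c) lets us move $c_{n+1}$ to $\frac12-2\eps$. These terms, summed over $d\le X$, give $O(X^{1/2+O(\eps)}\|\widehat\phi\|_{C^r})$ for large $r$.

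Finally, tensoring with $f_0$ increases the rescaled support by $O(1/\log X)$, and the $C^r$ norm by a power of $\log X$.
\end{proof}

\begin{proof}[Deduction of Theorem \ref{thm:B}]
By Lemma \ref{lem:descent} and Proposition \ref{prop:main}, $\mathbf H_n(\sigma,\theta)$ fails for each $\theta<\frac34$. So the continuous functionals $X^{-\theta}E_n(X;\cdot)$ on the Fr\'echet space $\cT_n(\sigma)$ are not equicontinuous. By the Banach--Steinhaus theorem, the set of $\phi$ at which they are bounded is meagre. Take the union of these sets over rational $\theta<\frac34$.
\end{proof}

For the rest of the paper we assume both hypotheses of Proposition \ref{prop:main}, and derive a contradiction.

\subsection{An Oscillating Sum over Primes}

Let $P\to\infty$ through powers of $2$. Put
\[
T=P^\eta,\qquad K=P/T,\qquad\LL=\log P,
\]
with $\eta>0$ small and fixed. Exponents called $C$ are independent of $\eta$. A quantity is \emph{negligible} if it is $O_A(P^{-A})$ for every $A$. For a Mellin transform this is understood in bounded vertical strips, away from poles, and includes rapid decay in the imaginary parts.

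A \emph{discriminant} is a nonzero integer $k\equiv0,1\pmod4$. It is uniquely $a^2d$ with $a\ge1$ and $d$ fundamental or $1$, and we write $\chi_k=\chi_d$.

Let $J$ be $1$ or $\lfloor\LL^{50}\rfloor$. A \emph{$J$-bump} is a real smooth function $\psi$ with $\psi^{(l)}\ll_lJ^l$, supported in an interval of length $O(1/J)$ inside a fixed compact subset of $(1,2)$. To it we attach
\[
\Psi(x,y)=\frac{\sqrt{xy}}P\,e\Bigl(\frac yx\Bigr)\psi\Bigl(\frac yP\Bigr),\qquad
S_\psi(k)=\sum_m\frac{\Lambda(m)\chi_k(m)}{\sqrt m}\Psi(|k|,m).
\]
Only odd $m$ occur, because $P$ is a power of $2$.

Let $x\asymp K$, and let $\widetilde\Psi(x,z)$ be the Mellin transform in $y$. Integration by parts shows that it is negligible unless $\Im z$ is within $T^{3/4}$ of $-2\pi y/x$ for some $y$ in the support. This confines $\Im z$ to an interval of length $O(T/J)$. Plancherel's theorem and the Cauchy--Schwarz inequality then give
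\begin{equation}\label{eq:L1}
\int_{(1/\LL)}|\widetilde\Psi(x,z)|\,|dz|\ll1/J.
\end{equation}
Let $\chi$ be a real primitive character of conductor $P^{O(1)}$. On the relevant part of this line, GRH gives $\frac{L'}L(\frac12+z,\chi)\ll\LL^2$. Also $\widetilde\Psi(x,\frac12)$ is negligible, so the pole of $\zeta$ plays no role. Therefore
\begin{equation}\label{eq:Sbound}
\sum_m\frac{\Lambda(m)\chi(m)}{\sqrt m}\Psi(x,m)\ll\LL^2/J.
\end{equation}

Fix a nonzero $V\ge0$ in $C_c^\infty(1,2)$. For $n\in\{2,3\}$ and $J$-bumps $\psi_1,\dots,\psi_n$, put
\begin{align*}
F_0(x;y)&=V(x/K)\,\Psi_1(x,y_1)\cdots\Psi_{n-1}(x,y_{n-1})\,\overline{\Psi_n(x,y_n)}\qquad(x>0),\\
Q_\pm&=\sum_{\pm k>0}V(|k|/K)\,S_{\psi_1}(k)\cdots S_{\psi_{n-1}}(k)\,\overline{S_{\psi_n}(k)},
\end{align*}
where $k$ runs over discriminants. On the support of $F_0$ define
\[
t_j=2\pi y_j/x\quad(j<n),\qquad t_n=-2\pi y_n/x,\qquad\tau=t_1+\dots+t_n.
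\]
We use two configurations.
\begin{itemize}
\item For $n=2$, we take $J=\lfloor\LL^{50}\rfloor$ and require $y_1-y_2\ge P/J$ on the support.
\item For $n=3$, we take $J=1$ and $\int\psi_j=1$. We require the linear forms
\begin{equation}\label{eq:forms}
\tau-t_j\quad(j\le3),\qquad-\tau+\sum_j\epsilon_j(\tau-t_j)\quad(\epsilon\in\{0,\pm1\}^3)
\end{equation}
to have absolute value $\gg T$ on the support.
\end{itemize}
No form in \eqref{eq:forms} vanishes identically, since for the second kind that would need every $\epsilon_j=\frac12$. So the last requirement holds if the $\psi_j$ are supported near the coordinates of a generic point of $(1,2)^3$. In both configurations $\tau$ is positive and $\gg T/J$.

\subsection{Poisson Summation}

Let $F(x;y)=F_0(x;y)$ for $x>0$, and $F(x;y)=-iF_0(-x;y)$ for $x<0$. With $\cas=\cos+\sin$ and $m=y_1\cdots y_n$, define
\begin{align*}
F^\sharp(\Delta;y)&=\frac1{\sqrt{4m}}\int_{\mathbb R}F(x;y)\cas\Bigl(\frac{2\pi x\Delta}{4m}\Bigr)dx\\
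&=\frac{1-i}{\sqrt{4m}}\int_0^\infty F_0(x;y)\,e\Bigl(\frac{x\Delta}{4m}\Bigr)dx.
\end{align*}
For a function $\Phi$ put
\[
\cS(\Phi)=\sum_k\ \sum_{m_1,\dots,m_n}\Phi(k;m_1,\dots,m_n)\prod_j\frac{\Lambda(m_j)\chi_k(m_j)}{\sqrt{m_j}},
\]
with $k$ running over discriminants. Let $\cS_+$ be the part with $k>0$. Thus $\cS_+(F_0)=Q_+$ and $\cS(F)=Q_+-iQ_-$.

\begin{lemma}\label{lem:poisson}
We have $\cS(F^\sharp)=Q_+-iQ_-+O(KT^{-1/3})$.
\end{lemma}

\begin{proof}
Let $m=m_1\cdots m_n$, which is odd. Let $\varepsilon_m$ be $1$ or $i$ according as $m\equiv1$ or $3\pmod4$. Put
\[
\mathcal G_k(m)=\frac1{\varepsilon_m\sqrt m}\sum_{a\bmod m}\leg ame(ak/m).
\]
By \cite[Lemma 2.3]{So}, this is real and multiplicative in $m$, and $\mathcal G_k(p)=\leg kp$. The same lemma shows that $\mathcal G_k(p^l)$ vanishes unless $p^{l-1}\mid k$, has size at most $p^{(l-1)/2}$ if $p^{l-1}\|k$, and has size at most $p^{l/2}$ if $p^l\mid k$. So if $m'$ has at most three distinct prime factors,
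\begin{equation}\label{eq:Gmean}
\sum_{0<|k|\le x}|\mathcal G_k(m')|\ll x.
\end{equation}

By the Chinese remainder theorem,
\[
\sum_{\substack{\Delta\bmod4m\\\Delta\equiv0,1\ (4)}}\leg\Delta me\Bigl(\frac{k\Delta}{4m}\Bigr)=(1+i^{km})\,\varepsilon_m\sqrt m\,\mathcal G_k(m).
\]
The real and imaginary parts of $(1+i^{km})\varepsilon_m$ add up to $2$ if $k\equiv0,1\pmod4$, and to $0$ otherwise. Poisson summation therefore gives, for every integer $b\ge1$,
\begin{equation}\label{eq:PS}
\sum_\Delta\leg\Delta mF^\sharp(b^2\Delta)=\frac1{b^2}\sum_k\mathcal G_k(m)F(k/b^2).
\end{equation}
Both sums are over discriminants, and we have suppressed the arguments $m_j$.

Given a discriminant $a^2d$, let $b$ be the largest divisor of $a$ composed of primes dividing $m$. Sorting by $b$ gives
\[
\sum_k\chi_k(m)F^\sharp(k)=\sum_{b\mid m^\infty}\sum_\Delta\leg\Delta mF^\sharp(b^2\Delta).
\]
Integration by parts shows that the terms with $b^2|\Delta|>\Delta_0=P^{n-1}T^{2.1}$ are negligible. We may thus assume $b^2\le\Delta_0$, which leaves $O(\LL^3)$ values of $b$ for each $m$.

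\emph{Terms in which $b$ has a prime factor $p>P$.} These occur only for $n=3$. Then $p=m_j$ for some $j$, and $b=pb'$ with $b'^2|\Delta|\le T^{2.1}$. Since $F^\sharp\ll K(PT)^{-3/2}$, each pair $(b',\Delta)$ contributes $O(KT^{-3/2})$ trivially. The pairs with $b'=1$ and $\Delta$ a square therefore give $O(KT^{-0.45})$.

If $b'>1$, some $m_i$ is a proper prime power, which saves a factor $P^{-1/2}$. Coincidences among the $m_i$ save at least as much. If $b'=1$ and $\Delta$ is not a square, we apply GRH and partial summation to the sum over one $m_i$ with $i\ne j$. This saves $P^{-1/2}T^C$. For small $\eta$ all these terms are admissible.

\emph{The remaining terms.} To these we apply \eqref{eq:PS}. Call $j$ \emph{ordinary} if $m_j$ is a prime different from the other $m_i$. Let $N$ be the set of the other indices, and put $m'=\prod_{j\in N}m_j$. Then $b\mid m'^\infty$, and
\[
\mathcal G_k(m)=\mathcal G_k(m')\prod_{j\notin N}\leg k{m_j}.
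\]
Each variable $m_j$ carries a weight $O(\LL(PT)^{-1/2})$, and there are $O(P^{|N|/2})$ choices for $(m_j)_{j\in N}$. For fixed $k$, $b$ and $(m_j)_{j\in N}$, the sum over the ordinary variables is $O(\LL^C)$. This follows from \eqref{eq:Sbound}, after prime powers, coincidences and divisors of $k$ are removed by trivial estimates. By \eqref{eq:Gmean}, the terms with $N\ne\emptyset$ total $O(K\LL^CT^{-1/2})$.

If $N=\emptyset$, then $b=1$ and $\mathcal G_k(m)=\chi_k(m)$, because $|k|<P$. These are exactly the terms of $\cS(F)$ with distinct primes $m_j$. The other terms of $\cS(F)$ are $O(K\LL^CT^{-1/2})$ by the same count.
\end{proof}

\subsection{Applying the Predicted Formula}

We now take Mellin transforms in all the variables, with $w$ dual to $x$ and $z_j$ dual to $y_j$. In logarithmic coordinates the phase of $\widetilde F_0(w,z)$ has gradient $(\Im w-\tau,\ \Im z_j+t_j)$ and higher derivatives $O(T)$. So $\widetilde F_0$ is negligible unless, at some point of the support,
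\begin{equation}\label{eq:spec1}
\Im w=\tau+O(T^{3/4}),\qquad\Im z_j=-t_j+O(T^{3/4}).
\end{equation}
The transforms of $F^\sharp_\pm(x;y)=F^\sharp(\pm x;y)$, for $x>0$, are
\begin{equation}\label{eq:Mellin}
\widetilde{F^\sharp_\pm}(w,z)=(1-i)\,4^{w-1/2}(2\pi)^{-w}\Gamma(w)e^{\pm i\pi w/2}\,\widetilde F_0(1-w,z'),
\end{equation}
where $z'_j=z_j+w-\frac12$. They are negligible unless
\begin{equation}\label{eq:spec2}
\Im w=-\tau+O(T^{3/4}),\qquad\Im z_j=\tau-t_j+O(T^{3/4}).
\end{equation}
In this range $\Gamma(w)e^{-i\pi w/2}$ is exponentially small. Hence $F^\sharp_-$ is negligible, and Lemma \ref{lem:poisson} becomes
\begin{equation}\label{eq:dual}
\cS_+(F^\sharp_+)=Q_+-iQ_-+O(KT^{-1/3}).
\end{equation}
This is the purpose of the factor $-i$ in the definition of $F$: only positive discriminants remain on the left.

For $n=2$ put $w=1-z_1-z_2$ and
\[
\Theta(z)=\zeta(2w)G(z_1)G(z_2)r_{\{1,2\}}(z),\qquad
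\cP(\Phi)=\frac{\delta}{(2\pi i)^2}\iint\widetilde\Phi(w,z)\Theta(z)\,dz,
\]
with $\Re z_j$ small and positive. For $n=3$ put $\cP=0$.

\begin{lemma}\label{lem:transfer}
Let $(\Phi,Y,B)$ be $(F_0,K,1)$ with $n=2$, or $(F_+^\sharp,P^n/K,KP^{-n/2})$ with $n\in\{2,3\}$. Then
\[
\cS_+(\Phi)=\cP(\Phi)+O(BY^{\theta_n}T^C).
\]
\end{lemma}

\begin{proof}
Put $H(x;y)=\sum_{a\ge1}\Phi(a^2x;y)$. Then $\cS_+(\Phi)$ is a sum over fundamental $d$, and $d=1$, with weight $H(d;\cdot)$. We have $\widetilde H=\zeta(2w)\widetilde\Phi$.

Move $\Re w$ far to the right or to the left. The poles crossed are on the real axis, so by \eqref{eq:spec1} and \eqref{eq:spec2} their residues are negligible. It follows that, for $x\ge1$, the function $H$ and its derivatives are negligible outside $YT^{-3}\le x\le YT^3$. We cut $H$ off smoothly to $YT^{-4}\le x\le YT^4$. Its derivatives of any fixed order in $\log x$ and $\log y_j$ are $O(BT^C)$.

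Define
\[
f_x(t)=\int H(x;y)\prod_j(y_j^{it_j}+y_j^{-it_j})\frac{dy_j}{y_j}.
\]
After rescaling by $\log x$, this function has total Fourier support at most $n\log(2P)/\log(YT^{-4})$. For small $\eta$ this is at most $\sigma_n$. Hence $\mathbf H_n(\sigma_n,\theta_n)$ gives
\begin{equation}\label{eq:hyp}
\sum_d(N_d-N_d^*)(f_d)=-\int\sum_{d\le x}(N_d-N_d^*)(\partial_xf_x)\,dx\ll BY^{\theta_n}T^C.
\end{equation}

Expand the left side by \eqref{eq:N}. If $j\notin I$, then \eqref{eq:ell} evaluates the Mellin transform of $H$ at real $z_j$. In both \eqref{eq:spec1} and \eqref{eq:spec2} we have $|\Im z_j|\gg T$. So only $I=[n]$ matters, and $\sum_dN_d(f_d)$ equals $(-2)^n\cS_+(\Phi)$ up to a negligible error.

In $\sum_dN_d^*(f_d)$ take all $c_j<\eta$. There are $\delta x+O(\sqrt x)$ fundamental discriminants in $(1,x]$. By partial summation the sum is, up to $O(BY^{1/2}T^C)$,
\[
\frac{2^n\delta}{(2\pi i)^n}\sum_D\ \sum_{\epsilon\in\{\pm1\}^n}\int\widetilde H(1-z(D),\epsilon_1z_1,\dots,\epsilon_nz_n)\,G_D(z)r_D(z)\,dz.
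\]
A term is negligible unless the form $\Im w+\sum_{j\in D}\epsilon_j\Im z_j$ vanishes somewhere on the set \eqref{eq:spec1} or \eqref{eq:spec2}, whichever applies. For $n=3$ this is excluded by \eqref{eq:forms}.

For $n=2$ the form is $\pm(a_1t_1+a_2t_2)+O(T^{3/4})$ with $a_j\in\{0,1,2\}$. Here $a_1=a_2=0$ only when $D=\{1,2\}$ and $\epsilon=(1,1)$. The ratio $-t_1/t_2$ is at least $1+1/(2J)$ and stays below a constant less than $2$. So in every other case the form has size $\gg T/J$. The surviving term is $4\cP(\Phi)$.
\end{proof}

\subsection{Calculation of the $2$-level Term}

We first show that the $2$-level formula passes to negative discriminants.

\begin{lemma}\label{lem:selfdual}
For $n=2$, both $Q_+$ and $Q_-$ equal $\cP(F_0)+O(KT^{-1/3})$.
\end{lemma}

\begin{proof}
Take $x_j=p^{-1/2+z_j}$ and $y_j=p^{-1/2-z_j}$ in \eqref{eq:local}, and put $u=z_1-z_2$. The numerator on the left factors as
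\[
(1+p^{-w})\Bigl(1-\frac{1+p^u+p^{-u}-p^{-w}-p^{w-1}}p\Bigr).
\]
Hence
\begin{gather*}
\Theta(z)=\zeta(w)\,\mathcal A(w,u)\prod_{j=1}^2G(z_j)\zeta(1-2z_j),\\
\mathcal A(w,u)=\prod_p\frac{1-(1+p^u+p^{-u}-p^{-w}-p^{w-1})/p}{(1-1/p)^2(1+1/p)}.
\end{gather*}
For $0\le\Re w\le1$ and small $|\Re u|$, the function $\mathcal A$ is an absolutely convergent product times
\[
\frac{\zeta(1+w)\zeta(2-w)}{\zeta(1+u)\zeta(1-u)}.
\]
So in $\cP$ we may take $\Re z_1=\Re z_2$ anywhere in $(0,\frac12)$. We take the value $\frac14$. The map $z\mapsto z'=(\frac12-z_2,\frac12-z_1)$ preserves this contour, fixes $u$, and sends $w$ to $1-w$.

Clearly $\mathcal A(w,u)=\mathcal A(1-w,u)$. The functional equation of $\zeta$, with the duplication and reflection formulae, gives
\[
G(z_j)\zeta(1-2z_j)=2^{2z_j-1}\Bigl(1+\tan\frac{\pi z_j}2\Bigr)G(\tfrac12-z_j)\zeta(2z_j).
\]
We combine these facts with \eqref{eq:Mellin} and with $\zeta(1-w)=2(2\pi)^{-w}\Gamma(w)\cos(\pi w/2)\zeta(w)$. The result is
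\begin{multline*}
\widetilde{F_+^\sharp}(w,z)\Theta(z)=(1-i)\,\widetilde F_0(1-w,z')\Theta(z')\\
\times\frac{e^{i\pi w/2}}{2\cos(\pi w/2)}\cdot\frac{(1+\tan\frac{\pi z_1}2)(1+\tan\frac{\pi z_2}2)}2.
\end{multline*}
In the range \eqref{eq:spec2}, $\Im w$ is large and negative, while $\Im z_1$ and $\Im z_2$ are large and of opposite signs. Both fractions are then $1$, up to an exponentially small error. Outside that range both $\widetilde{F^\sharp_+}(w,z)$ and $\widetilde F_0(1-w,z')$ are negligible. Therefore $\cP(F_+^\sharp)-(1-i)\cP(F_0)$ is negligible.

Since $\theta_2<1$, the errors in Lemma \ref{lem:transfer} are $O(KT^{-1/3})$ for small $\eta$. To this accuracy we have $Q_+=\cP(F_0)$ and, by \eqref{eq:dual}, $Q_+-iQ_-=(1-i)\cP(F_0)$. The lemma follows.
\end{proof}

Put $\iota_+=1$, $\iota_-=i$ and $\mu_0=\delta\bigl(\int V\bigr)\prod_p\E_ps_p^2$.

\begin{lemma}\label{lem:mean}
For every $A>0$, and $n=2$,
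\begin{equation}\label{eq:mean2}
\cP(F_0)=\mu_0K\int\psi_1\int\psi_2+O(K\LL^{-A}).
\end{equation}
For every $1$-bump $\psi$, with $d$ running over fundamental discriminants,
\begin{equation}\label{eq:mean1}
\sum_{\pm d>0}V(|d|/K)s(d)S_\psi(d)=\iota_\pm\mu_0K\int\psi+O(K\LL^{-A}).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:mean1}, write $S_\psi(d)$ as the integral of $-\frac{L_d'}{L_d}(\frac12+z)\widetilde\Psi(|d|,z)$ over $\Re z=\frac14$. Apply \eqref{eq:logder} with $n=\nu=1$ and $W(x)=V(x/K)\widetilde\Psi(x,z)$. The total error is $O(K^{3/4+\eps}T^C)$. The term $D=\emptyset$ is negligible, because $\widetilde W(w)$ is concentrated where $\Im w\asymp T$.

In both cases we are left with
\begin{equation}\label{eq:common}
\delta\int V\Bigl(\frac xK\Bigr)\frac1{(2\pi i)^n}\int\mathcal K(z)\prod_{j=1}^nG_\pm(z_j)x^{-z_j}\widetilde\Psi_j(x,z_j)\,dz\,dx.
\end{equation}
Here $n=1$ for \eqref{eq:mean1}. For \eqref{eq:mean2} we have $n=2$, the sign is $+$, and $\Psi_2$ is conjugated before it is transformed. The function $\mathcal K$ is the continuation of $\prod_p\rho_p$, where
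\[
\rho_p=\E_p[s_ph_p(z_1)]\quad(n=1),\qquad
\rho_p=\frac{\E_p[h_p(z_1)h_p(z_2)]}{1-p^{-2+2z_1+2z_2}}\quad(n=2),
\]
and
\[
h_p(z)=\frac{1-\chi p^{-1/2-z}}{(1-\chi p^{-1/2+z})(1-1/p)}.
\]
As a Laurent series in $p^z$, the function $h_p$ has constant term $s_p(\chi)$ and no power below $p^{-z}$. So in both cases the constant term of $\rho_p$ is $\E_ps_p^2$.

Move the contours to $\Re z_j=1/\LL$. There $\mathcal K$ is a product with factors $1+O(p^{-3/2})$, times boundedly many factors $\zeta(1+v)^{\pm1}$ with $\Re v\ll1/\LL$. Outside a negligible range, each $v$ satisfies $T^{1/2}\le|\Im v|\le T^2$. Let $y_0$ be a large fixed power of $\LL$. By Littlewood's classical consequence of the Riemann Hypothesis, such values of $\zeta$ equal their Euler products over $p\le y_0$, with relative error $O(y_0^{-1/3})$. The same is therefore true of $\mathcal K$.

Expand $\prod_{p\le y_0}\rho_p=\sum_qc(q)\prod_jq_j^{z_j}$ over tuples $q$ of positive rationals. Let $\|q\|$ be the product of all their numerators and denominators. Odd powers of $\chi$ have mean zero, so
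\[
\sum_q|c(q)|\,\|q\|^{1/\log y_0}\ll\prod_{p\le y_0}\bigl(1+O(1/p)\bigr)\ll(\log y_0)^C.
\]
The terms with $\|q\|>T^{1/4}$ therefore total $O(\LL^{-A})$. By \eqref{eq:L1}, we may replace $\mathcal K$ in \eqref{eq:common} by the sum over $\|q\|\le T^{1/4}$.

Now $G_+(z)=\int_0^\infty2\cos(2\pi v)v^{-1/2-z}dv$, and $G_-$ is the same integral with a sine. Parseval's formula gives
\[
\frac1{2\pi i}\int G_+(z)\Bigl(\frac{q_j}x\Bigr)^z\widetilde\Psi(x,z)\,dz=\sqrt{q_j}\int\psi(v)\,e\Bigl(\frac{vP}x\Bigr)\,2\cos\Bigl(\frac{2\pi q_jvP}x\Bigr)dv,
\]
and likewise for $G_-$ and for $\overline\Psi$. If $q_j\ne1$, then $|q_j-1|\ge T^{-1/4}$ and the integral is negligible. If $q_j=1$, then up to a negligible error it is $\int\psi$ for $G_+$, with either $\Psi$ or $\overline\Psi$, and $i\int\psi$ for $G_-$ with $\Psi$. Finally $c(1)=\prod_{p\le y_0}\E_ps_p^2$, which differs from the full product by $O(1/y_0)$.
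\end{proof}

Extend $s$ to all discriminants by setting $s(k)=0$ when $k$ is not fundamental.

\begin{lemma}\label{lem:variance}
If $\psi$ is a $1$-bump with $\int\psi=1$, then
\[
\sum_{\pm k>0}V(|k|/K)\,\bigl|S_\psi(k)-\iota_\pm s(k)\bigr|^2\ll K\LL^{-46}.
\]
\end{lemma}

\begin{proof}
Let $J=\lfloor\LL^{50}\rfloor$. Use a partition of unity to split $\psi$ into $O(J)$ pieces that are $J$-bumps, and expand $|S_\psi|^2$. There are $O(J)$ pairs of pieces whose supports are within $1/J$ of each other. By \eqref{eq:Sbound} they contribute $O(K\LL^4/J)$.

Every other pair gives a sum $Q_\pm$ or its complex conjugate. These are evaluated by Lemma \ref{lem:selfdual} and \eqref{eq:mean2}. Hence
\[
\sum_{\pm k>0}V(|k|/K)|S_\psi(k)|^2=\mu_0K+O(K\LL^{-46}).
\]
By \eqref{eq:mean1}, the cross term is $-2\mu_0K+O(K\LL^{-46})$. Theorem \ref{thm:Z} with $n=0$ and $\nu=2$ gives $\sum_{\pm k>0}V(|k|/K)s(k)^2=\mu_0K+O(K^{1/2})$. The three main terms cancel.
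\end{proof}

\subsection{The $3$-level Density}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Take the configuration with $n=3$. Lemma \ref{lem:variance}, the bound \eqref{eq:Sbound} and the Cauchy--Schwarz inequality allow us to replace each $S_{\psi_j}(k)$ in $Q_\pm$ by $\iota_\pm s(k)$. The error is $O(K\LL^{-19})$. Since $-i\,\iota_-^2\,\overline{\iota_-}=1$, the two signs reinforce each other, and
\[
Q_+-iQ_-=\sum_kV(|k|/K)s(k)^3+o(K).
\]
The sum on the right is $\gg K$. On the other hand, \eqref{eq:dual} and Lemma \ref{lem:transfer} give
\[
Q_+-iQ_-\ll KP^{-3/2}(P^2T)^{\theta_3}T^C+KT^{-1/3}.
\]
As $\theta_3<\frac34$, this is $o(K)$ when $\eta$ is small enough. This contradiction proves the proposition, and with it Theorem \ref{thm:B}.
\end{proof}

\end{document}
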